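\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Algebraicity of Hamiltonian actions]{Algebraicity of Hamiltonian actions:\\ Sumihiro's theorem for K\"ahler manifolds}
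\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected complex reductive group $G$ act holomorphically, with a moment map, on a possibly non-compact K\"ahler manifold, and let $d$ be the codimension of the generic orbits. We prove that for $d\leq1$ every compact set has an invariant neighborhood which embeds equivariantly into a projective space. For every $d\geq2$ and every non-Abelian $G$ this can fail near a single orbit. For arbitrary $d$ we show that each orbit closure is, near any compact set, the image of an open subset of a projective $G$--variety under a proper equivariant modification.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. A holomorphic $G$--manifold is called \emph{Hamiltonian} if it carries a $K$--invariant K\"ahler form with an equivariant moment map. For semisimple $G$ this just means that the manifold is K\"ahler. A recurring theme of the subject is that such actions behave like algebraic ones.

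Berteloot and Oeljeklaus \cite{BO}, \cite{Be} showed that a homogeneous space of a semisimple group is K\"ahler only if it is algebraic. Gilligan, Miebach and Oeljeklaus \cite{GMO} proved Huckleberry's conjecture that all isotropy groups of a Hamiltonian $G$--manifold are algebraic. They also proved that orbit closures are analytic, which was known in the compact case from work of Sommese \cite{So} and Fujiki \cite{Fu}. Thus every single orbit is an algebraic variety. It remains to decide whether the orbits are also \emph{attached to each other} algebraically.

The model for an answer is Sumihiro's theorem \cite{Su}: a normal algebraic $G$--variety is covered by invariant open sets which embed equivariantly into projective spaces. Accordingly, we call a $G$--manifold \emph{linearizable} if it is equivariantly biholomorphic to a locally closed $G$--stable submanifold of $\PP(V)$, where $V$ is a finite dimensional $G$--module. The slice theorem of Heinzner--Loose \cite{HL} and Sjamaar \cite{Sj} provides linearizable neighborhoods of the points where the moment map takes a central value. This covers all points if $G$ is a torus, but it never applies to an orbit with non-reductive isotropy. Other algebraicity theorems concern compact manifolds or compact quotients, see \cite{HW}, \cite{HM} and \cite{Gr}.

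We determine exactly when Sumihiro's theorem holds, in terms of $G$ and the minimal codimension $d(X)$ of an orbit in $X$.

\begin{thm*}
Let $G$ be a connected complex reductive group.
\begin{enumerate}
\item If $X$ is a connected Hamiltonian $G$--manifold with $d(X)\leq1$, then every compact subset of $X$ has a linearizable $G$--stable open neighborhood. If $d(X)=0$, this neighborhood can be realized as an open subset of a smooth projective $G$--variety.
\item If $G$ is not a torus and $d\geq2$, there is a Hamiltonian $G$--manifold $X$ with $d(X)=d$ containing a compact orbit which has no linearizable neighborhood.
\end{enumerate}
\end{thm*}

Neither the metric is assumed complete, nor the moment map proper, nor the K\"ahler class rational. In particular, a $G$--manifold with finitely many orbits is Hamiltonian if and only if it is a quasi-projective $G$--variety. The case of one orbit is Huckleberry's conjecture. Although (2) rules out a general local algebraicity theorem, orbit closures are algebraic up to a modification in \emph{every} Hamiltonian $G$--manifold: near any compact set they are proper bimeromorphic images of open subsets of projective $G$--varieties (Theorem~\ref{Thm:closure}).

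The proofs begin by cutting off the K\"ahler form, with the help of the moment map and the minimum principle of Kiselman and Loeb \cite{Lo}. The result is a positive current which is unchanged near a given compact set and grows logarithmically along the orbits. It extends to algebraic compactifications, where Siu's theorem on Lelong numbers \cite{Siu} and $L^2$ estimates \cite{De} can be applied. The further strategy follows the embedding theorems of Kodaira and Moishezon, except that the usual rational perturbation of the K\"ahler class is not available on a non-compact manifold. The counterexample was suggested by Hitchin's correspondence \cite{Hi} between neighborhoods of rational curves and second order differential equations.

Section~2 contains the analytic tools, and Section~3 treats orbit closures. In Section~4 we construct equivariant immersions into projective space when the K\"ahler class is effective. Section~5 provides algebraic models for $d\leq1$. Parts (1) and (2) of the theorem are proved in Sections~6 and~7.

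\section{Currents of logarithmic growth}

Throughout, $X$ is a connected Hamiltonian $G$--manifold of dimension $n$ with K\"ahler form $\omega$, moment map $\mu\colon X\to\lie{k}^*$ and canonical bundle $\KK_X$. A Zariski open set is the complement of a closed analytic set. We normalize $dd^c\log|z|=\delta_0$. Our statements are unaffected by passing to a finite covering of $G$ (use a Veronese embedding). So we assume that $G$ is the product of a torus and a simply connected semisimple group.

Fix an embedding $G\subset{\rm SL}(N,\CC)$ with $K\subset{\rm SU}(N)$ and let $\|g\|$ be the operator norm. Fix also a smooth projective compactification $\ol G$ of $G$. Its boundary $\partial G$ is a divisor. A closed positive current on a dense Zariski open set is said to \emph{extend} if it has locally finite mass in the ambient manifold. Its trivial extension is then closed, by Skoda's theorem.

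Let $\alpha\colon G\times X\to X$ be the action and ${\rm pr}$ the projection to $X$. We recall the Kempf--Ness function.

\begin{lem}\label{Lem:KN}
There is a smooth function $\Psi\colon G\times X\to\RR$ such that
\begin{enumerate}
\item $\Psi(k,x)=0$ for $k\in K$, and $\Psi(hg,x)=\Psi(h,gx)+\Psi(g,x)$,
\item for $\xi\in\lie k$ the function $t\mapsto\Psi(\exp(it\xi),x)$ is convex, and its derivative at $0$ is a fixed constant multiple of $\mu^\xi(x)$,
\item $dd^c\Psi=\alpha^*\omega-{\rm pr}^*\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Take for $\Psi$ the suitably normalized integral of the moment map, see \cite{Mu} for (1) and (2). Near a point of $X$ write $\omega=dd^c\varphi$ and give the trivial line bundle the norm $|\ell|e^{\varphi}$. Kostant's formula \cite{Ko} lifts the action to a local holomorphic action on this bundle for which $K$ preserves the norm. The logarithm of the factor by which $g$ changes the norm is $\Psi(g,x)$. This proves (3) near $\{e\}\times X$, and the cocycle identity gives it everywhere.
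\end{proof}

\begin{lem}\label{Lem:truncation}
Let $C\subset X$ be compact and non-empty. There is a $K$--invariant closed positive current $T=\omega+dd^c\psi$ with $\psi=0$ near $C$ which has the following property. If $\sigma\colon M\to X$ is a holomorphic map from a connected manifold and $\psi(g\sigma(t))\not\equiv-\infty$, then the pull-back of $T$ by $(g,t)\mapsto g\sigma(t)$ extends from $G\times M$ to $\ol G\times M$.
\end{lem}

\begin{proof}
For $r>0$ put
\begin{equation*}
\psi(x):=\inf_{h\in G}\bigl(\Psi(h,x)+r\log\|h\|\bigr)\leq0 .
\end{equation*}
This function is $K$--invariant. For $h=k\exp(i\xi)$ we have $\log\|h\|\geq c_1|\xi|$ and, by convexity, $\Psi(h,x)\geq-c_2|\mu(x)||\xi|$. Hence $\psi=0$ near $C$ if $r$ is large. If $\omega=dd^c\varphi$ on a ball $U$, then $\varphi(x)+\Psi(h,x)+r\log\|h\|$ is plurisubharmonic on $G\times U$ and left $K$--invariant. By the minimum principle \cite{Lo}, the infimum over $G$ of such a function is plurisubharmonic or identically $-\infty$. The latter is excluded because $X$ is connected. So $T\geq0$.

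We have $\alpha^*T={\rm pr}^*\omega+dd^cu$, where
\begin{equation}\label{Eq:growth}
u(g,x)=\Psi(g,x)+\psi(gx)=\inf_{h\in G}\bigl(\Psi(hg,x)+r\log\|h\|\bigr)\leq r\log\|g^{-1}\| .
\end{equation}
If $s$ is a local equation of $\partial G$ and $l$ is large, the plurisubharmonic function $\varphi(\sigma(t))+u(g,\sigma(t))+l\log|s(g)|$ is therefore locally bounded above. It extends across $\partial G\times M$, and the claim follows.
\end{proof}

\begin{defn}
We call this current $T$ a \emph{truncation of $\omega$ along $C$}.
\end{defn}

\begin{lem}\label{Lem:descent}
Let $h\colon M\to Z$ be a proper holomorphic surjection of connected manifolds, with $M$ K\"ahler. Let $T$ be a closed positive $(1,1)$--current on a dense Zariski open set $Z^0\subset Z$. If the restriction of $h^*T$ to some dense Zariski open set $M^0\subset M$ extends to $M$, then $T$ extends to $Z$.
\end{lem}

\begin{proof}
Let $T_1$ be the trivial extension from $M^0$. Choose a dense Zariski open subset $Z^1\subset Z^0$ of $Z$ over which $h$ is a submersion, of relative dimension $k$, and no component of a fiber misses $M^0$. Over $Z^1$ we have $T_1=h^*T$. If $\eta$ is a K\"ahler form, $h_*(T_1\wedge\eta^k)$ is a positive current on $Z$ which equals a positive constant multiple of $T$ on $Z^1$. The remaining part of $T$ is a real divisor supported in the analytic set $Z\setminus Z^1$, so it has locally finite mass too.
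\end{proof}

For compact $X$ the next lemma is contained in \cite{So} and \cite{Fu}.

\begin{lem}\label{Lem:graph}
The closure $\ol A$ of $A:=\{(g,x,gx)\}$ in $\ol G\times X\times X$ is analytic.
\end{lem}

\begin{proof}
Let $U'\Subset U\Subset X$ be coordinate balls, let $\vartheta$ be a cut-off function supported in $U$ and equal to $1$ near $\ol{U'}$, and let $T$ be a truncation along $\ol U$. For small $\varepsilon>0$ the current
\begin{equation*}
T(z)+\omega(y)+\varepsilon\, dd^c\bigl(\vartheta(z)\log|z-y|\bigr)
\end{equation*}
on $X\times U'$ is positive. In $U\times U'$ its Lelong number is $\varepsilon$ on the diagonal and $0$ elsewhere. Pull it back by the submersion $(g,x,y)\mapsto(gx,y)$. By \eqref{Eq:growth} the result extends to $\ol G\times X\times U'$. By Siu's theorem \cite{Siu} the points where the extension has Lelong number at least $\varepsilon$ form an analytic set $E$. Over $U'$, the set $A$ is open and closed in $E\cap(G\times X\times U')$. Hence its closure is a union of irreducible components of $E$.
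\end{proof}

We use the H\"ormander--Demailly estimate \cite{De} in the following form.

\begin{thm}\label{Thm:L2}
Let $L$ be a line bundle on a Stein manifold $M$ with a singular Hermitian metric. Suppose that its curvature current is positive and dominates a K\"ahler form $\gamma$ on an open set $W$. If $\beta$ is a $\ol\partial$--closed $L$--valued $(\dim M,1)$--form supported in $W$, there is $v$ with $\ol\partial v=\beta$ and $\int_M|v|^2\leq c_0\int_W|\beta|_\gamma^2\,dV_\gamma$, provided that the last integral is finite. The constant $c_0$ depends only on normalizations.
\end{thm}

We apply this on Stein Zariski open sets. Since the local weights are bounded above, square integrable holomorphic forms of top degree extend across the complement.

\section{Orbit closures}

Fix $x\in X$ and a compact set $C\ni x$. The isotropy group $G_x$ is algebraic by \cite{GMO}, so $O:=G/G_x$ is a quasi-projective variety. Let $\iota\colon O\to X$ be the orbit map. Choose finitely many relatively compact charts $\zeta_j\colon W_j\to\{|\zeta|<4\}$ such that the sets $W_j(1)$ cover $C$, where $W_j(r):=\{|\zeta_j|<r\}$.

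\begin{lem}\label{Lem:separation}
There are an equivariant morphism $\Phi\colon O\to\PP(V)$ and $\delta>0$ such that the Fubini--Study distance of $\Phi(p)$ and $\Phi(p')$ is at least $\delta$ whenever $\iota(p)\in W_j(1)$ and $\iota(p')\in\partial W_j(3)$ for some $j$.
\end{lem}

\begin{proof}
Let $T$ be a truncation along $\bigcup\ol{W_j}$, and let $Z_1$ be a smooth projective equivariant compactification of $O$. By Lemmas~\ref{Lem:truncation} and~\ref{Lem:descent}, applied to a resolution of $\ol G\dashrightarrow Z_1$, the current $\iota^*T$ has a trivial extension $\wt T$ to $Z_1$. Since $Z_1$ is unirational, $H^2(Z_1,\RR)$ is spanned by divisor classes. Given $m$, take a sufficiently ample $G$--line bundle $L$ on $Z_1$. It has a $K$--invariant singular metric with curvature $m\wt T+\eta$, where $\eta$ is a K\"ahler form. The space $\mathcal H$ of square integrable sections of $\KK_{Z_1}\otimes L$ is non-zero, since the multiplier ideal of $m\wt T$ is coherent. It is finite dimensional and $K$--stable, hence $G$--stable. It defines an equivariant morphism $\Phi\colon O\to\PP(\mathcal H^*)$.

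Let $p,p',j$ be as in the statement. Take cut-off functions $\chi$ and $\vartheta$ supported in $W_j(2)$ and $W_j$, and equal to $1$ on $W_j(3/2)$ and $W_j(7/2)$, respectively. Put
\begin{equation*}
w:=n\vartheta\cdot\bigl(\log|\zeta_j-\zeta_j(\iota p)|+\log|\zeta_j-\zeta_j(\iota p')|\bigr).
\end{equation*}
There is a constant $c$, independent of $p$ and $p'$, such that $dd^cw\geq-c\,\omega$, $w\leq c$, and $|w|\leq c$ on the support of $d\chi$. Let $s\in\mathcal H$. We apply Theorem~\ref{Thm:L2} on an affine open subset of $O$, with the additional weight $e^{-2w}$ and $\gamma=(m-c)\iota^*\omega$. This gives $v$ with $\ol\partial v=\ol\partial(\chi s)$, $v(p)=v(p')=0$ and $\|v\|^2\leq c'(m-c)^{-1}\|s\|^2$. Here $c'$ does not depend on $m,L,p,p',s$.

Fix $m>c+c'$. Then $s':=\chi s-v\in\mathcal H$ satisfies $s'(p)=s(p)$, $s'(p')=0$ and $\|s'\|\leq2\|s\|$. Thus evaluation at $p$ retains at least half of its norm on the kernel of evaluation at $p'$. The angle between the lines $\Phi(p)$ and $\Phi(p')$ is therefore at least $\arcsin\frac12$.
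\end{proof}

\begin{thm}\label{Thm:closure}
Let $X$ be any Hamiltonian $G$--manifold, let $C\subset X$ be compact and $x\in C$. There are a smooth projective $G$--variety $Z$ with open orbit $O=G/G_x$, and $G$--stable open sets $O\subset Z_0\subset Z$ and $C\subset\Omega\subset X$, such that the orbit map extends to a proper equivariant holomorphic map $\pi\colon Z_0\to\Omega$. This map is a modification of $\ol{Gx}\cap\Omega$.
\end{thm}

\begin{proof}
Choose $Z$ such that $\Phi$ extends to a morphism on $Z$. Let $Z'\subset Z$ be the largest open set to which $\iota$ extends as a holomorphic map $\pi$. It is $G$--stable.

Suppose that $p_k\in O$, $p_k\to z\in Z$ and $\iota(p_k)\to y\in W_j(1)$. Take a connected open neighborhood $U$ of $z$ such that $\Phi(U)$ has diameter less than $\delta$. The connected set $\iota(U\cap O)$ meets $W_j(1)$. By Lemma~\ref{Lem:separation} it misses $\partial W_j(3)$, so it lies in $W_j(3)$. Riemann's extension theorem gives $z\in Z'$ and $\pi(z)=y$.

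Since $Z$ is compact and $O$ is dense, this shows that $\pi$ is proper over $W:=\bigcup W_j(1)$, and hence over $\Omega:=G\cdot W$. Put $Z_0:=\pi^{-1}(\Omega)$. The orbits in $Z\setminus O$ have smaller dimension than $O$, so $\pi^{-1}(Gx)=O$. The last assertion follows.
\end{proof}

\section{Equivariant immersions}

In this section $d(X)$ is still arbitrary.

\begin{lem}\label{Lem:bundle}
Let $\theta$ be a $K$--invariant closed real $(1,1)$--form with integral class. Suppose that its contraction with the vector field of every central $\xi\in\lie k$ is exact. Then $\theta$ is the curvature of a Hermitian holomorphic line bundle to which the $G$--action lifts.
\end{lem}

\begin{proof}
This is Kostant's construction \cite{Ko}. There is a Hermitian line bundle with a unitary connection of curvature $\theta$, and the connection defines a holomorphic structure. Contractions of $\theta$ with commutators in $\lie k$ are always exact. So $\theta$ has a moment map, which becomes equivariant after averaging. It lifts $\lie k$ to complete holomorphic vector fields which preserve the connection. These integrate to an action of the universal covering of $K$. The kernel of this covering is a lattice in the central vector group and acts by constants of modulus one. After adding a central constant to the moment map it acts trivially. The complexified vector fields are linear on the fibers and lie over complete fields. Hence they are complete, and $G$ acts.
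\end{proof}

\begin{prop}\label{Prop:immersion}
Suppose that $X$ has a dense Zariski open subset which is Stein, and that $[\omega]=\sum_{i=1}^ra_i[D_i]$ in $H^2(X,\RR)$, with effective divisors $D_i$ and $a_i>0$. Let $C\subset X$ be compact and $F\subset C$ finite. Then there is an equivariant meromorphic map $X\dashrightarrow\PP(V)$ which is a holomorphic immersion near $C$ and is injective on $F$.
\end{prop}

\begin{proof}
Averaging the Poincar\'e--Lelong formula over $K$, we obtain smooth $K$--invariant $(1,1)$--forms $\theta_i$ in the class of $D_i$ and quasi-plurisubharmonic functions $\phi_i$ with $\theta_i+dd^c\phi_i\geq0$. By Skoda's integrability theorem there is $\varepsilon>0$ such that $\exp(-2\sum\varepsilon_i\phi_i)$ is integrable on a fixed neighborhood of $C$ whenever $0\leq\varepsilon_i\leq\varepsilon$.

Let $\Lambda\subset\RR^r$ be the smallest rational subspace containing $a=(a_i)$. By Dirichlet's theorem, for each $\delta>0$ there are arbitrarily large $m'$ and integral points $(n_i)\in\Lambda$ with $|n_i-m'a_i|<\delta$ for all $i$. Put $m:=m'-\delta/\min a_i$. For small $\delta$ we get $\varepsilon_i:=n_i-ma_i\in[0,\varepsilon]$. (If $r=0$, take any large $m$.) The form
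\begin{equation*}
\theta:=m\omega+\sum\varepsilon_i\theta_i
\end{equation*}
represents the integral class $\sum n_i[D_i]$. The exactness condition of Lemma~\ref{Lem:bundle} says that the class vanishes on all $2$--tori obtained by moving a loop with a central circle of $K$. For classes $\sum b_i[D_i]$ these are integral linear conditions on $b$. They hold for $b=a$, hence on $\Lambda$. So $\theta$ is the curvature of a $G$--line bundle $L$. Multiplying its metric by $\exp(-2\sum\varepsilon_i\phi_i)$, we get a singular metric which is integrable near $C$ and has curvature at least $m\omega$ on all of $X$.

For $y\in C$ add the weight $(n+1)\vartheta\log|\zeta-\zeta(y)|$, where $\zeta$ is a chart and $\vartheta$ a cut-off function. The curvature stays positive for $m$ large, uniformly in $y\in C$. We cut off a local section and correct it by Theorem~\ref{Thm:L2}. This shows that $H^0(X,\KK_X\otimes L)$ generates $1$--jets at every point of $C$. In the same way its elements take arbitrary values on $F$. The $K$--finite vectors are dense in this Fr\'echet space, and finite dimensional $K$--stable subspaces are $G$--modules. Since $C$ is compact, one such module has both properties. It defines the required map.
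\end{proof}

\section{Algebraic models}

Let $X^\reg$ be the Zariski open union of the orbits of maximal dimension. If $d(X)\leq1$, every $G$--stable analytic set of codimension at least two misses $X^\reg$. In particular, equivariant meromorphic maps to $\PP(V)$ are holomorphic on $X^\reg$.

In the next three lemmas we assume that $d(X)=1$.

\begin{lem}\label{Lem:quotient}
There are a $G$--stable analytic set $I\subset X$ of codimension at least two, a Riemann surface $Q$ and an invariant holomorphic surjection $q\colon X\setminus I\to Q$ with the following properties. For all but countably many $b\in Q$, the set $q^{-1}(b)\cap X^\reg$ is a single orbit along which $dq\neq0$. If $I\neq\emptyset$, then $Q$ is compact and $q$ is meromorphic on $X$.
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:graph} the image $R$ of $\ol A$ in $X\times X$ is an irreducible hypersurface. It is the closure of the orbit relation. Let $R_y\subset X$ denote its fiber over $y$. For $y$ outside a countable union of submanifolds of positive codimension, the fiber of $\ol A\setminus A$ over $y$ has dimension less than $\dim G$. It then contains no component of the fiber of $\ol A$, so $R_y=\ol{Gy}$. The set of $y$ with $R_y\neq\ol{Gy}$ is $G$--stable, and by Baire's theorem it contains only countably many orbits of dimension $n-1$.

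The analytic set $I:=\{y;\ R_y=X\}$ has codimension at least two, because $I\times X$ is a proper subset of $R$. The projection $R\to X$ is equidimensional, hence open, over $X\setminus I$. Let $y\notin I$ and $x,z\in R_y$. Choose $y_k\to y$ with $R_{y_k}=\ol{Gy_k}$. By openness there are $x_k,z_k\in\ol{Gy_k}$ converging to $x,z$. Thus $(x,z)\in R$, and $R$ is an open analytic equivalence relation on $X\setminus I$. By Kaup's theorem \cite{Ka} the quotient of a manifold by such a relation is a normal complex space. Here it is a Riemann surface $Q$. The statement on the fibers follows from the first paragraph, since $q$ has countably many critical values and only countably many fibers miss $X^\reg$.

Suppose that $y_0\in I$. Take a small closed two-dimensional ball $\Sigma$ centered at $y_0$ which meets $I$ only there. Every $R_y$ contains $y_0$ and meets $\Sigma$ in positive dimension, so it meets $\partial\Sigma$. Hence $Q=q(\partial\Sigma)$ is compact. Levi's extension theorem shows that $q$ is meromorphic.
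\end{proof}

By a \emph{transversal} we mean a holomorphic disc $\sigma\colon\Delta\to X\setminus I$ with $\sigma(\Delta\setminus\{0\})\subset X^\reg$ such that $q\circ\sigma$ has the form $t\mapsto t^\nu$ onto a coordinate disc $U\subset Q$. Every point of $X\setminus I$ is the center of a transversal. The map $(g,t)\mapsto g\sigma(t)$ is a submersion for $t\neq0$, and its image is dense in $q^{-1}(U)$.

\begin{lem}\label{Lem:maps}
There are countably many equivariant meromorphic maps $X\dashrightarrow\PP(V_j)$ such that, for all but countably many orbits in $X^\reg$, one of these maps is injective on the orbit.
\end{lem}

\begin{proof}
Let $H=G_x$ with $x\in X^\reg$ and $dq(x)\neq0$. The restriction of $\KK_X^{-1}$ to $Gx$ is the $G$--bundle $\KK_{G/H}^{-1}$. This bundle is ample. Indeed, it is the pull-back of the Pl\"ucker bundle under $G/H\to G/N_G(\lie h)$, and this morphism is affine because $H^0$ is normal in $N_G(\lie h)$ and of finite index in $H$. So there are a bundle $E=V\otimes\KK_X^{-k}$ and a vector in $E_x^{G_x}$ whose class in $\PP(V)$ has isotropy group $G_x$.

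There are countably many such bundles $E$. It suffices to find, for each of them, invariant meromorphic sections $s_1,\dotsc,s_r$ whose values form a basis of $E_x^{G_x}$ whenever $x\in X^\reg$ and $q(x)$ avoids a countable set. The required maps are then $[s_1,\dotsc,s_r]\colon X\dashrightarrow\PP(V^{\oplus r})$.

The isomorphisms $g\colon E_x\to E_{gx}$ are holomorphic on $A$ and meromorphic on $\ol A$. This is clear for the factor $V$. For $\KK_X$, let $\kappa,\kappa'$ be local frames and $\gamma$ a rational form of top degree on $\ol G$. The Jacobian of $g$ is the quotient of the two meromorphic forms $\gamma\wedge\kappa'(y)$ and $\gamma\wedge\kappa(x)$ of top degree on $\ol A$.

Let $\sigma$ be a transversal over $U$, and let $P$ be the closure of $\{(g,t,t');\ g\sigma(t)=\sigma(t')\}$ in $\ol G\times\Delta^2$. By Lemma~\ref{Lem:graph} it is analytic, and it is proper over $U$. After shrinking $U$, the assignment
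\begin{equation*}
v\mapsto g\,v(t)-v(t')
\end{equation*}
sends sections $v$ of $\sigma^*E$ to sections of a vector bundle on $P$ with poles of bounded order along $\partial G$. Taking direct images, we get a morphism of coherent sheaves on $U$. By Grauert's theorems, the direct images and the kernel commute with restriction to the fiber over $b$ for $b$ outside a discrete set. We may also assume that these fibers are reduced and have no component in $\partial G$. The kernel is a free sheaf. By Lemma~\ref{Lem:quotient}, for all but countably many $b$ its fiber is $E_x^{G_x}$, where $x\in q^{-1}(b)\cap X^\reg$.

A section $v$ of the kernel defines an invariant holomorphic section $s(g\sigma(t)):=g\,v(t)$ on $G\cdot\sigma(\Delta\setminus\{0\})$. The closure of $\{(g,t,g\sigma(t))\}$ in $\ol G\times\Delta\times q^{-1}(U)$ is analytic and maps properly onto $q^{-1}(U)$. The pull-back of $s$ to this closure is meromorphic. Hence $s$ is meromorphic on $q^{-1}(U)$.

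This solves the problem locally on $Q$. Two local bases differ by a matrix of invariant meromorphic functions. These functions come from $Q$, as one sees on transversals. A cocycle of invertible meromorphic matrices on a Riemann surface becomes holomorphic after refining the covering, and every holomorphic vector bundle on a Riemann surface has a meromorphic frame. So there is a global basis on $X\setminus I$. It extends across $I$ by Levi's theorem.
\end{proof}

\begin{lem}\label{Lem:image}
Let $X_1\subset X$ be a connected $G$--stable open set, $Q_1:=q(X_1\setminus I)$, and let $\Phi\colon X_1\dashrightarrow\PP(V)$ be equivariant and meromorphic. Then the closure $Y$ of $(q,\Phi)(X_1^\reg)$ in $Q_1\times\PP(V)$ is an irreducible analytic set. Outside a discrete set of fibers, every orbit of dimension $n-1$ in $Y$ lies in $(q,\Phi)(X_1^\reg)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a transversal in $X_1$ over $U$. The map $\Phi\circ\sigma$ extends holomorphically to $\Delta$, so $(g,t)\mapsto(t^\nu,g\Phi(\sigma(t)))$ is meromorphic on $\ol G\times\Delta$. Its graph is irreducible and proper over $U$, and its image is the part of $Y$ over $U$. For $t$ outside a discrete set, $G$ is dense in the fiber of the graph over $t$. The corresponding fibers of $Y$ are finite unions of closures of orbits $G\Phi(\sigma(t))$, which proves the last claim.
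\end{proof}

\begin{prop}\label{Prop:model}
Let $d(X)\leq1$ and let $C\subset X$ be compact. After replacing $X$ by a connected $G$--stable open neighborhood of $C$, there exist
\begin{itemize}
\item an invariant holomorphic map $X\to S$, where $S$ is a point or a non-compact Riemann surface,
\item a connected $G$--manifold $Z$ with an invariant projective surjection $p\colon Z\to S$,
\item an equivariant meromorphic map $f\colon X\dashrightarrow Z$ over $S$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The map $f$ induces a biholomorphism between dense $G$--stable Zariski open sets $X^0\subset X$ and $Z^0\subset Z$, with $X^0\subset X^\reg$.
\item Every truncation of $\omega$ extends from $Z^0$ to $Z$.
\item $H^2(Z,\OO)=0$, and also $H^1(Z,\OO)=0$ if $\dim S=1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $d(X)=0$, let $S$ be a point and $Z$ a smooth projective equivariant compactification of the open orbit. Theorem~\ref{Thm:closure} shows that $f$ is meromorphic. Properties (2) and (3) were seen in the proof of Lemma~\ref{Lem:separation}.

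Let $d(X)=1$. If $Q$ is compact, put $Q_1:=Q$ and let $S$ be a point. Otherwise $I=\emptyset$, and we take for $S=Q_1$ a relatively compact domain containing $q(C)$. In this case we work over a neighborhood of $\ol{Q_1}$, and finally replace $X$ by $q^{-1}(Q_1)$. This set is connected because $q$ is open and its general fibers are connected.

Let $\Phi_k$ be the Segre product of the first $k$ maps of Lemma~\ref{Lem:maps}. For a transversal $\sigma$, the closures of the sets $\{(g,t);\ g\Phi_k(\sigma(t))=\Phi_k(\sigma(t))\}$ form a decreasing sequence of analytic subsets of $\ol G\times\Delta$. It becomes stationary over compact subsets of $\Delta$. Since $\ol{Q_1}$ is compact, a single $\Phi_k$ is injective on all but countably many orbits of $X^\reg$ over a neighborhood of $\ol{Q_1}$. Put $f:=(q,\Phi_k)$, and let $Y$ be as in Lemma~\ref{Lem:image}. It has dimension $n$.

Let $Y^0$ be the set of smooth points of $Y$ over $Q_1$ with $(n-1)$--dimensional orbit, with the finitely many exceptional fibers of that lemma removed. Put $X^0:=X^\reg\cap f^{-1}(Y^0)$. Then $f\colon X^0\to Y^0$ is surjective. Its fibers are countable, so it is open. A dense set of points of $Y^0$ has a single preimage. Hence $f\colon X^0\to Y^0$ is injective, and therefore biholomorphic. Let $Z\to Y$ be the canonical desingularization \cite{BM}, which is equivariant and projective over $Q_1$. Then (1) holds.

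Property (2) follows from Lemmas~\ref{Lem:truncation} and~\ref{Lem:descent}, applied to projective resolutions of the maps $\ol G\times\Delta\dashrightarrow Z$ given by transversals.

The general fiber $Z_b$ of $Z\to Q_1$ has a dense orbit. So it is unirational and $H^i(Z_b,\OO)=0$ for $i>0$. The higher direct images of $\KK_Z$ under a projective surjection are torsion free \cite{Ta}, and hence locally free on the curve $Q_1$. By base change and Serre duality, $H^i(Z_b,\OO)=0$ for all $b$ and $i>0$. Thus the higher direct images of $\OO_Z$ vanish, and (3) follows from the Leray spectral sequence.
\end{proof}

\section{Linearization in codimension at most one}

Assume that $d(X)\leq1$. A trivial action then has $n\leq1$ and there is nothing to prove, so we exclude it. Let $C\neq\emptyset$ be compact and take the data of Proposition~\ref{Prop:model}. The fibers of $p$ have dimension $e\geq1$. If $\dim S=1$, we may shrink $S$ to a relatively compact domain containing the image of $C$.

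Let $T$ be a truncation along $C$ and $\wt T$ its extension to $Z$. After shrinking $S$, the manifold $Z$ has finite topological type. By Proposition~\ref{Prop:model}(3) every real class of degree two is then a real combination of divisor classes, and every exact real $(1,1)$--current is $dd^c$--exact. (For compact $Z$ the latter is the $\partial\ol\partial$--lemma.) Hence
\begin{equation*}
\wt T=[D_Z]+dd^c\phi
\end{equation*}
with a real divisor $D_Z$. Choose a meromorphic $n$--form $\kappa\neq0$ on $Z$. Choose an effective $p$--very ample divisor $E$ whose support contains $Z\setminus Z^0$ and the supports of $D_Z$ and $\dv\kappa$. After shrinking $S$ again, $E$ has finitely many components. The set $Z^1:=Z\setminus E$ is Stein. We identify it with a Zariski open subset $X^1$ of $X$.

The current $T-f^*\wt T$ is closed, of order zero and supported in $X\setminus X^0$, so it is a real divisor. Therefore
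\begin{equation*}
T=[D_X]+dd^c\phi\qquad\text{on }X,
\end{equation*}
where $D_X$ is a real divisor supported in $X\setminus X^1$.

The components of codimension one of $X\setminus X^0$ are $G$--stable. We delete all but finitely many of them from $X$. We keep those which meet $C$. If $d(X)=1$, we also keep those through one chosen point of each of the finitely many fibers of $q$ which miss $X^0$. In this way the image of $q$ does not change. Now $X\setminus X^1$ has finitely many components $D_1,\dotsc,D_l$ of codimension one.

\begin{lem}\label{Lem:effective}
The class $[\omega]$ is a finite positive combination of classes of effective divisors on $X$.
\end{lem}

\begin{proof}
We count sections as in Kodaira's lemma. For integers $m>0$ let
\begin{equation*}
\mathcal H_m:=\Bigl\{h\in\OO(Z^1);\ \int_{Z^1}|h\kappa|^2e^{-2m\phi}<\infty\Bigr\}.
\end{equation*}
Near a general point of a prime divisor $\{z=0\}$ with coefficient $a$ in $D_Z$ or $D_X$ we have $\phi\leq-a\log|z|+O(1)$. So $z^{\lceil ma\rceil}h\kappa$ is square integrable there, hence holomorphic. Thus every $h\in\mathcal H_m$ is meromorphic on both $Z$ and $X$, and
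\begin{equation}\label{Eq:poles}
\dv_Z(h\kappa)+\lceil mD_Z\rceil\geq0,\qquad\dv_X(h\kappa)+\lceil mD_X\rceil\geq0 .
\end{equation}
The same holds for all $h$ in the $\OO(S)$--module $\mathcal M_m$ generated by $\mathcal H_m$.

Pick a regular point $x_0\in Z^1$ of $p$ near which $T=\omega$. Apply Theorem~\ref{Thm:L2} with the weight $m\phi+(n+k)\vartheta\log|\zeta-\zeta(x_0)|$. It shows that $\mathcal H_m$ generates $k$--jets at $x_0$ for $k\leq cm$ and $m$ large, where $c>0$ is fixed. Restricting to the fiber through $x_0$, we see that $\mathcal M_m$ has rank at least $c'm^e$ with $c'>0$.

Let $s$ be the section of $\OO(E)$ which defines $E$. Choose points $x_i\in D_i$ at which $f$ is holomorphic. Then $f(x_i)\in E$. Choose a section $s'\neq0$ of $\OO(E)$ which vanishes at none of the $f(x_i)$, and put $B:=\dv s'$ and $h_0:=s/s'$. On $X$ the function $h_0$ vanishes along every $D_i$. Fix $j>0$ with
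\begin{equation}\label{Eq:order}
\ord_{D_i}h_0^j\geq\ord_{D_i}\kappa+1\qquad\text{for all }i.
\end{equation}
By \eqref{Eq:poles} the elements of $\mathcal M_m$ give sections of $\KK_Z(\lceil mD_Z\rceil)$. We restrict them to the subspace $jB$. Its general fiber over $S$ is a projective scheme of dimension $e-1$, so the restrictions form a module of rank $O(m^{e-1})$. Hence for large $m$ there is a non-zero $h\in\mathcal M_m$ whose section vanishes on $jB$.

The function $h_1:=hh_0^j$ is holomorphic on $X^1$. By \eqref{Eq:poles} and \eqref{Eq:order} the real divisor $\dv_Xh_1+mD_X$ has a positive coefficient along each $D_i$. So it is the sum of an effective integral divisor and a positive combination of $D_1,\dotsc,D_l$. Its class is $m[\omega]$.
\end{proof}

\begin{thm}\label{Thm:main}
Let $X$ be a connected Hamiltonian $G$--manifold with $d(X)\leq1$. Then every compact set $C\subset X$ has a linearizable $G$--stable open neighborhood $\Omega$. If $d(X)=0$, one can choose $\Omega$ equivariantly biholomorphic to an open subset of a smooth projective $G$--variety.
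\end{thm}

\begin{proof}
We keep the notation above and write $p$ also for the map $X\to S$. By Lemma~\ref{Lem:effective} and Proposition~\ref{Prop:immersion} there is an equivariant meromorphic map $\Phi_1\colon X\dashrightarrow\PP(V_1)$ which is a holomorphic immersion near $C$.

This map is meromorphic on $Z$ as well. For $d(X)=0$ this is clear, since it is algebraic on the open orbit. For $d(X)=1$, apply Lemma~\ref{Lem:image} to the Segre product of $\Phi_1$ and the map used to construct $Z$. Thus $(p,\Phi_1)$ is a generically finite meromorphic map of $Z$ onto an irreducible analytic subset of $S\times\PP(V_1)$. Over a dense Zariski open set it is a finite unramified covering whose total space lies in $Z^0=X^0$. Let $F$ be a fiber of this covering. Proposition~\ref{Prop:immersion}, applied to $C\cup F$, gives a second map $\Phi_2$ which is injective on $F$. By the identity principle it is injective on the general fiber.

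Let $\Phi\colon X\dashrightarrow\PP(V)$ be the Segre product of $\Phi_1$ and $\Phi_2$. Then $(p,\Phi)$ is injective on a dense open set, and it is a holomorphic immersion on a connected $G$--stable open set $\Omega\supset C$. As before, the closure $Y$ of its image in $S\times\PP(V)$ is irreducible and analytic of dimension $n$. The map lifts to the normalization, $\Omega\to\wt Y$. An immersion into a normal space of the same dimension is locally biholomorphic. An open map from a Hausdorff space which is injective on a dense open set is injective. So $\Omega$ is an open subset of $\wt Y$.

The pull-back of $\OO(1)$ to $\wt Y$ is a $G$--line bundle, ample over $S$. After shrinking $S$, a finite dimensional module of $K$--finite sections of a high power embeds $\wt Y$ equivariantly into $S\times\PP(W)$. Since $S$ embeds into $\PP_3$, the set $\Omega$ is linearizable. If $d(X)=0$, then $\wt Y$ is a projective $G$--variety, and we take an equivariant desingularization.
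\end{proof}

\begin{cor}
A connected holomorphic $G$--manifold with finitely many orbits is Hamiltonian if and only if it is equivariantly biholomorphic to a smooth quasi-projective $G$--variety. For semisimple $G$ both conditions are equivalent to being K\"ahler.
\end{cor}

\begin{proof}
There is an open orbit. Apply Theorem~\ref{Thm:main} to a finite set which meets every orbit. Then $X$ is an open subset of a projective $G$--variety. It is constructible, hence Zariski open. The converse follows from \cite{Su}. For semisimple $G$ one averages the K\"ahler form over $K$, and a moment map always exists.
\end{proof}

Since spherical varieties have finitely many orbits, the same argument gives a non-compact counterpart of the results of \cite{HW}.

\begin{cor}
A connected Hamiltonian $G$--manifold on which a Borel subgroup has an open orbit is an increasing union of $G$--stable open sets which are quasi-projective spherical varieties.
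\end{cor}

\begin{rem}
In general one cannot take $\Omega=X$. The toric surface whose fan consists of the cones spanned by $(k,1)$ and $(k+1,1)$, $k\in\mathbb Z$, is Hamiltonian and has infinitely many orbits.
\end{rem}

\begin{ex}
The K\"ahler condition is essential, even if the open orbit is algebraic. Let ${\rm SL}(3,\CC)$ act on $\PP(\CC^{3\times3})$ by left multiplication. The matrices of rank one form $\PP_2\times\PP_2$, with trivial action on the second factor. Remove $\PP_2\times(\PP_2\setminus\CC^2)$ and blow up $\PP_2\times\{w=e^z\}$. The result has an open orbit. If an invariant neighborhood of a point of the exceptional divisor were open in a projective $G$--variety, the blow-down map would be rational and the curve $w=e^z$ would be algebraic. By Theorem~\ref{Thm:main}, no invariant neighborhood of such a point is K\"ahler.
\end{ex}

\section{Counterexamples in codimension two}

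We first take $G={\rm PGL}(2,\CC)$, with Borel subgroup $B=\CC^*\ltimes\CC$. Let $\BB_r\subset\CC^2$ be the ball of radius $r$ about $0$. The example is induced from a $B$--manifold which contains $\BB_1\times\CC^2$, with coordinates $(z,v)$. The group $\CC^*$ will scale $v$, and $\CC$ will act by the flow of
\begin{equation}\label{Eq:field}
e^{-z_1}\Bigl(v_1\frac{\partial}{\partial z_1}+v_2\frac{\partial}{\partial z_2}\Bigr).
\end{equation}

Let $Q$ be the surface of affine lines $\lambda\subset\CC^2$, and let $\ell\cong\PP_1$ be the curve of lines through $0$. Let $N\to Q$ be the line bundle whose fiber is the direction $\vec\lambda\subset\CC^2$. Define a holomorphic vector bundle $F\to Q$ of rank two by
\begin{equation*}
F_\lambda:=\bigl\{\tau\colon\lambda\to\vec\lambda\text{ holomorphic};\ d\tau=c(\tau)\,e^{z_1}dz|_\lambda\text{ for some }c(\tau)\in\CC\bigr\}.
\end{equation*}
The constant maps and the functional $c$ give an exact sequence $0\to N\to F\to\OO\to0$. Over $\ell$ it is split by $\tau\mapsto\tau(0)$, so $F|_\ell=\OO\oplus\OO(-1)$.

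The group $G$ acts on the $\PP_3$--bundle $\ol X:=\PP(F\oplus F)$ by taking linear combinations of the two components. The map $[\tau,\tau']\mapsto[c(\tau):c(\tau')]\in\PP_1$ is equivariant. Its domain is $G\times_B\wt Y$, where
\begin{equation*}
\wt Y=\{(\tau,v)\in F\oplus N;\ c(\tau)=1\},
\end{equation*}
and $B$ acts by the maps $(\tau,v)\mapsto(\tau-bv,av)$.

For $(z,l)\in\BB_1\times\PP_1$ let $j(z,l)\in F_{z+l}$ be the element with $c=1$ which vanishes at $z$. Its value at $z'\in z+l$ is $(z'-z)\int_0^1e^{z_1+s(z_1'-z_1)}ds$. Since $e^{z_1}$ has positive real part on $\BB_1$, the map $j$ is injective. So it is an open embedding into the threefold $\{c=1\}$, and the part of $\wt Y$ over its image is $\BB_1\times\OO(-1)$.

Remove from $\wt Y$ the points $(\tau,0)$ with $\tau$ outside the image of $j$. Then blow down $\BB_1\times\OO(-1)$ to $\BB_1\times\CC^2$. This yields a manifold $Y$. Since $B$ fixes $\{v=0\}$ pointwise, it acts holomorphically on $Y$. For small $b$ the zero $z(b)$ of $j(z,l)-bv$ satisfies $e^{z_1}\dot z=v$. So the additive group acts on $\BB_1\times\CC^2$ by the local flow of \eqref{Eq:field}. For $0<\varepsilon\leq1$ put
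\begin{equation*}
Y_\varepsilon:=B\cdot(\BB_\varepsilon\times\CC^2),\qquad X_\varepsilon:=G\times_BY_\varepsilon .
\end{equation*}
The connected $G$--manifold $X_\varepsilon$ has dimension five, and its generic orbits are free. Thus $d(X_\varepsilon)=2$. The orbit $O$ of $y_0:=(0,0)$ is isomorphic to $\PP_1$.

\begin{lem}\label{Lem:Kaehler}
For small $\varepsilon$, the manifold $X_\varepsilon$ has a $K$--invariant K\"ahler form with bounded moment map.
\end{lem}

\begin{proof}
Let $\beta$ be the blow-down map from an open subset of $\ol X$ onto $X_1$. Consider the compact submanifolds
\begin{equation*}
M:=\beta^{-1}(O)=\PP(\OO^{\oplus2})\ \subset\ \Sigma:=\ol X|_\ell=\PP\bigl(\OO^{\oplus2}\oplus\OO(-1)^{\oplus2}\bigr).
\end{equation*}
We glue two metrics on the line bundle $\OO_{\ol X}(1)$.

On $G\times_B\wt Y$ this bundle is the pull-back of $\OO(1)$ from $G/B$. Let $\rho$ be the squared distance to $O$ for some Hermitian metric on $X_1$. The sum $\omega_1$ of $dd^c\rho$ and the pull-back of the Fubini--Study form of $G/B$ is K\"ahler near $O$. So on a neighborhood $W$ of $M$ there is a metric with weight $\varphi_1$ and curvature $\beta^*\omega_1$.

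Write the points of $\Sigma$ as $(l,[u,w])$ with $u\in\CC^2$ and $w\in l\oplus l\subset\CC^4$. The map to $[u,w]\in\PP_5$ embeds $\Sigma\setminus M$. Therefore the weight $\varphi_2:=\frac12(\log|(u,w)|+\log|w|)$ has positive curvature on $\Sigma\setminus M$, and $\varphi_2-\varphi_1$ tends to $-\infty$ at $M$. Choose an open set $M\subset W'\Subset W$, and add a constant to $\varphi_2$ so that $\varphi_2>\varphi_1+1$ on $\Sigma\cap\partial W'$. Then choose $M\subset W''\Subset W'$ with $\varphi_2<\varphi_1-1$ on $\Sigma\cap\partial W''$. Extend $\varphi_2$ smoothly and add a large multiple of the squared distance to $\Sigma$. This makes its curvature positive near $\Sigma\setminus W''$ in $\ol X$.

Take $\varphi_1$ on $W''$, a regularized maximum of $\varphi_1$ and $\varphi_2$ on $W'\setminus W''$, and $\varphi_2$ outside $W'$. This defines a smooth metric on a neighborhood of $\Sigma$. For small $\varepsilon$ this neighborhood contains the part of $\ol X$ over the lines meeting $\BB_{2\varepsilon}$, and the exceptional set of $\beta$ over $X_\varepsilon$ lies in $W''$. The curvature equals $\beta^*\omega_1$ on $W''$ and is positive at all other points of $\beta^{-1}(X_\varepsilon)$. So it descends to a K\"ahler form on $X_\varepsilon$.

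Finally, average the weight over ${\rm SU}(2)$. The resulting moment map is continuous on a neighborhood of the compact closure of $\beta^{-1}(X_\varepsilon)$ in $\ol X$, hence bounded.
\end{proof}

\begin{lem}\label{Lem:log}
No equivariant holomorphic map from a $G$--stable neighborhood of $O$ to a projective space $\PP(V)$ is an immersion at $y_0$.
\end{lem}

\begin{proof}
Suppose that $\Phi$ is such a map, and restrict it to $Y$. Choose homogeneous coordinates $x_i$ which are eigenvectors of the maximal torus, with $x_0(\Phi(y_0))\neq0$. The functions $(x_i/x_0)\circ\Phi$ are holomorphic near $(0,0)$ and homogeneous in $v$. So each of them either vanishes on $\{v=0\}$ or does not depend on $v$. As $\Phi$ is an immersion, one of them is a function $h(z)$ with $h_2(0)\neq0$, where $h_2:=\partial h/\partial z_2$.

The additive group acts polynomially on $V$. Hence along each trajectory of \eqref{Eq:field} near $(0,0)$, the function $h$ is a rational function of the time $b$, of degree less than $\dim V$. Fix a small $v_1\neq0$ and put $w:=1+v_1b$. The trajectory with $z(0)=(0,c)$ and $v=(v_1,0)$ is $z=(\log w,c)$. The one with $z(0)=0$ and $v=(v_1,cv_1)$ is $z=(\log w,c\log w)$. So for all small $c$ the germs at $w=1$ of
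\begin{equation*}
h(\log w,c)\qquad\text{and}\qquad h(\log w,c\log w)
\end{equation*}
are rational of bounded degree. A locally uniform limit of rational functions of bounded degree is rational. We apply this to the difference quotients at $c=0$. Then $h_2(\log w,0)$ and $\log w\cdot h_2(\log w,0)$ are both rational. The first is not zero, so $\log w$ is rational, a contradiction.
\end{proof}

\begin{thm}\label{Thm:counter}
Let $G$ be a connected non-Abelian complex reductive group and $d\geq2$. There is a connected Hamiltonian $G$--manifold $X$ with $d(X)=d$ and a compact orbit $O$ such that no $G$--stable neighborhood of $O$ admits an equivariant holomorphic immersion into a projective space, or into any normal algebraic $G$--variety.
\end{thm}

\begin{proof}
Let $P\subset G$ be a parabolic subgroup whose Levi factor has semisimple rank one. It acts on $X_\varepsilon$ through a surjection onto ${\rm PGL}(2,\CC)$. The bundle $G\times_PX_\varepsilon\to G/P$ is associated with a holomorphic principal ${\rm PGL}(2,\CC)$--bundle. Reduce the structure group to ${\rm PU}(2)$, and take the coupling form of the Chern connection and the K\"ahler form of Lemma~\ref{Lem:Kaehler}. This is a closed $(1,1)$--form for which the vertical and horizontal spaces are orthogonal. Its vertical part is positive. Its horizontal part is the pairing of the curvature with the moment map, and so is bounded. Adding a large multiple of a K\"ahler form on $G/P$, we get a K\"ahler form.

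Put $X:=(G\times_PX_\varepsilon)\times\CC^{d-2}$, so that $d(X)=d$. The center of $G$ acts trivially, so the action factors through a semisimple group and $X$ is Hamiltonian. The orbit $O$ of $([e,y_0],0)$ is compact. An equivariant immersion of a neighborhood of $O$ into $\PP(V)$ would restrict, on the fiber $X_\varepsilon$, to an immersion equivariant for the semisimple part of the Levi factor. This contradicts Lemma~\ref{Lem:log}. The case of a normal algebraic $G$--variety reduces to this one by Sumihiro's theorem.
\end{proof}

Combining Theorems~\ref{Thm:main} and~\ref{Thm:counter} with the slice theorem for tori \cite{HL}, we obtain the following.

\begin{cor}
Let $G$ be a connected complex reductive group and $d\geq0$. Every connected Hamiltonian $G$--manifold with $d(X)=d$ is covered by linearizable $G$--stable open sets if and only if $G$ is a torus or $d\leq1$.
\end{cor}

\begin{rem}
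The manifolds of Theorem~\ref{Thm:counter} are not compact. We do not know whether a compact Hamiltonian $G$--manifold can have an orbit without a linearizable neighborhood.
\end{rem}

\begin{thebibliography}{GMO}

\bibitem[Be]{Be} F.~Berteloot, \emph{Existence d'une structure k\"ahl\'erienne sur les vari\'et\'es homog\`enes semi-simples}, C.~R. Acad. Sci. Paris S\'er.~I \textbf{305} (1987), 809--812.

\bibitem[BO]{BO} F.~Berteloot and K.~Oeljeklaus, \emph{Invariant plurisubharmonic functions and hypersurfaces on semisimple complex Lie groups}, Math. Ann. \textbf{281} (1988), 513--530.

\bibitem[BM]{BM} E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[De]{De} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

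\bibitem[Fu]{Fu} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem[GMO]{GMO} B.~Gilligan, C.~Miebach and K.~Oeljeklaus, \emph{Homogeneous K\"ahler and Hamiltonian manifolds}, Math. Ann. \textbf{349} (2011), 889--901.

\bibitem[Gr]{Gr} D.~Greb, \emph{Projectivity of analytic Hilbert and K\"ahler quotients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3243--3271.

\bibitem[HL]{HL} P.~Heinzner and F.~Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994), 288--297.

\bibitem[HM]{HM} P.~Heinzner and L.~Migliorini, \emph{Projectivity of moment map quotients}, Osaka J. Math. \textbf{38} (2001), 167--184.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Complex manifolds and Einstein's equations}, Lecture Notes in Math. \textbf{970}, Springer, 1982, 73--99.

\bibitem[HW]{HW} A.~Huckleberry and T.~Wurzbacher, \emph{Multiplicity-free complex manifolds}, Math. Ann. \textbf{286} (1990), 261--280.

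\bibitem[Ka]{Ka} B.~Kaup, \emph{\"Uber offene analytische \"Aquivalenzrelationen auf komplexen R\"aumen}, Math. Ann. \textbf{183} (1969), 6--16.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. \textbf{170}, Springer, 1970, 87--208.

\bibitem[Lo]{Lo} J.-J.~Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 59--97.

\bibitem[Mu]{Mu} I.~Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. \textbf{528} (2000), 41--80.

\bibitem[Si]{Siu} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem[Sj]{Sj} R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995), 87--129.

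\bibitem[So]{So} A.~J.~Sommese, \emph{Extension theorems for reductive group actions on compact Kaehler manifolds}, Math. Ann. \textbf{218} (1975), 107--116.

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Ta]{Ta} K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\end{thebibliography}

\end{document}
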